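\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\xhdr}[1]{\paragraph{\bf #1}}
\newcommand{\qed}{\hspace*{\fill}$\Box$\smallskip}
\newenvironment{proof}{\noindent{\bf Proof:~~}}{\qed}

\begin{document}
\title{On Degree-Constrained Partitions and Large Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{titlepage}
\maketitle
\begin{abstract}
Two conventions can persist side by side on a network only if the network
splits into two groups, each of which gives its members enough internal
support. A classical line of work asks what minimum degree guarantees such a
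split. If one group demands $s \geq 2$ internal neighbors per node and the
other demands $t \geq 2$, then minimum degree $s+t+1$ is enough in every
graph, $s+t$ is enough in graphs without triangles, and $s+t-1$ is enough in
graphs of girth at least five.

Diwan, who proved the last of these bounds in 2000, asked whether it can be
lowered further when the girth is larger. The question is a natural one, since
each of the earlier improvements came from excluding a short cycle. For general
$s$ and $t$, the lower bound supplied by expanders of large girth leaves a gap
of order $\sqrt{s+t}$.

We show that no improvement is possible. For all $s,t \geq 2$ there are
bipartite graphs of minimum degree $s+t-2$ and arbitrarily large girth that
have no such split, and their maximum degree depends only on $s$ and $t$. This
determines the exact threshold for every girth. When $s,t \geq 3$ the failure
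is robust, and it yields networks of logarithmic girth on which every
non-consensus equilibrium of a coordination game leaves a constant fraction of
the players indifferent. For these $s$ and $t$ we also show that deciding
whether a split exists is NP-complete at minimum degree $s+t-2$, for every
fixed lower bound on the girth.
\end{abstract}
\end{titlepage}

\section{Introduction}

A population connected by a network does not always settle on a single
convention. Two technologies or two opinions can last side by side, provided
that the adherents of each find enough support among their own neighbors.
Whether this is possible is a property of the underlying graph, and it has been
studied both in game theory and in graph theory.

\xhdr{Coexistence and Degree Constraints}
Given a graph and two integers $s$ and $t$, an {\em $(s,t)$-partition} is a
division of the nodes into non-empty sets $A$ and $B$ such that every node of
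$A$ has at least $s$ neighbors in $A$, and every node of $B$ has at least $t$
neighbors in $B$. We refer to $s$ and $t$ as the {\em demands}. Partitions of
this kind appear in several settings.
\begin{itemize}
\item In a network coordination game, a player keeps her strategy as long as
enough of her neighbors share it. The equilibria in which two strategies
coexist are partitions with demands proportional to the degrees \cite{morris}.
\item When each node demands half of its neighbors, the partition is called
{\em internal} or {\em satisfactory}. There is a substantial literature on
which graphs have one \cite{ban-linial,bnp,gerber-kobler,lin-zeng}.
\item In extremal graph theory, one asks whether a large minimum degree can be
divided between two parts of a graph, so that each part inherits a prescribed
share \cite{kuhn-osthus,thomassen}.
\end{itemize}

Thomassen \cite{thomassen} proved that a sufficiently large minimum degree
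forces an $(s,t)$-partition. Stiebitz \cite{stiebitz} confirmed his conjecture
that $s+t+1$ is enough, and complete graphs show that this is best possible.

\xhdr{The Role of Short Cycles}
Since the extremal examples are so dense, one expects better bounds when short
cycles are excluded. Let $h(s,t,g)$ be the least $\delta$ such that every graph
of girth at least $g$ and minimum degree at least $\delta$ has an
$(s,t)$-partition. Stiebitz's theorem says that $h(s,t,3)=s+t+1$. Kaneko
\cite{kaneko} proved that $h(s,t,4)=s+t$, where the extremal graphs are complete
bipartite. Diwan \cite{diwan} then proved that $h(s,t,5) \leq s+t-1$ for
$s,t \geq 2$, and Ma and Yang \cite{ma-yang} showed that for this bound it is
enough to exclude cycles of length four.

Diwan asked whether the bound $s+t-1$ can be improved for graphs of larger
girth, and the question is recalled in \cite{ma-yang}. To our knowledge, the
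answer has been known only in the easy case where one of the demands is $2$.
Ma and Yang used polarity graphs to show that their theorem is sharp when the
demands may vary from node to node, but those graphs contain triangles. For
general $s$, $t$ and $g$, the usual eigenvalue argument on expanders of large
girth gives only $h(s,t,g) \geq s+t-O(\sqrt{s+t})$.

\xhdr{Thresholds, Stars, and Anchors}
Our construction resembles an idea from the analysis of {\em discrete preference
games} by Chierichetti, Kleinberg, and Oren \cite{cko}. For games with two
strategies, they compare two thresholds on the same integer count of a player's
neighbors. If no integer fits strictly between the thresholds, some optimal
solution is an equilibrium. If an integer does fit, then a star whose center
sees exactly this count provides a bad instance. Their lower bounds hold the
surrounding players in place by means of intrinsic preferences, large cliques,
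or the fixed nodes of an {\em anchored} version of the game.

The same comparison is available in our problem. A node of degree $d$ with $j$
neighbors in $B$ can join $B$ if $j \geq t$, and it can join $A$ if
$j \leq d-s$. An integer first fits between these two thresholds when
$d=s+t-2$, one step below Diwan's bound. At this degree, the center of a star
with $s-1$ leaves in $A$ and $t-1$ leaves in $B$ has nowhere to go.

The difficulty lies in forcing the leaves to split in this way. Our nodes have
no preferences and cannot be fixed, and cliques are ruled out by the girth. We
therefore let a large number of stars share their leaves at random, so that the
leaves become nodes of high degree and play the part of anchors. It is easy to
see that two large sides must then produce a stuck center. The delicate case is
a side that is just large enough to meet its own demand. Here the number of
candidate sides and the probability that a candidate succeeds cancel to first
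order. We break this balance by drawing the $d$ leaves of each star from layers
of very different sizes.

Several ingredients have precedents. Our graphs are incidence graphs of
hypergraphs, which K\"uhn and Osthus \cite{kuhn-osthus} used as obstructions to
a different partition problem. Obtaining large girth by deleting short cycles
from a random hypergraph goes back to Erd\H{o}s and Hajnal \cite{erdos-hajnal}.
Random bipartite graphs with layers of very different sizes were used by Pyber,
R\"odl, and Szemer\'edi \cite{prs} to avoid regular subgraphs.

\xhdr{Overview of Results}
Our main result answers Diwan's question in the negative:
$$h(s,t,g)=s+t-1 \qquad \text{for all } s,t \geq 2 \text{ and all } g \geq 5.$$
Together with the theorems of Stiebitz and Kaneko, this determines $h$ for all
$s,t \geq 2$. The examples are bipartite, and their maximum degree does not
grow with the girth.

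For $s,t \geq 3$ we prove more. Our $n$-node graphs have girth
$\Omega(\log n)$, and any partition whose two sides both induce average degree
at least $12/5$ leaves $\Omega(n)$ nodes short of their demand. We apply this
to network coordination games. On a graph of large girth and large minimum
degree, such a game always has an equilibrium in which both strategies are
used. On our graphs, every equilibrium of this kind leaves a constant fraction
of the players indifferent between the two strategies.

Finally, we turn to computation. At minimum degree $s+t-1$ and girth at least
five, Bazgan, Tuza, and Vanderpooten \cite{btv} showed how to find an
$(s,t)$-partition in polynomial time. Bang-Jensen and Bessy \cite{bjb} studied
how the complexity depends on the minimum degree in general graphs. We show
that for all $s,t \geq 3$ and every fixed $g$, the problem is NP-complete on
graphs of girth at least $g$ and minimum degree $s+t-2$.

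Two limits of these results should be noted. Our graphs are not regular, and we
do not decide whether Diwan's bound can be improved for regular graphs. Also,
like Diwan's theorem, our results concern partitions of the entire node set.
They do not exclude two disjoint subgraphs of minimum degrees $s$ and $t$ that
leave some nodes uncovered.

\section{Preliminaries}

All graphs are finite and simple, and both sides of a partition $(A,B)$ are
required to be non-empty. A node is {\em satisfied} if it lies in $A$ and has at
least $s$ neighbors in $A$, or if it lies in $B$ and has at least $t$ neighbors
in $B$. An $(s,t)$-partition is thus a partition in which every node is
satisfied. Throughout the paper we write
$$d=s+t-2.$$

The upper bound on $h$ is the following theorem.

\begin{theorem}[Diwan \cite{diwan}] \label{thm:diwan}
Let $s,t \geq 2$. Every graph of girth at least five and minimum degree at
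least $s+t-1$ has an $(s,t)$-partition.
\end{theorem}

The obstruction that we use at degree $d$ is recorded in the next observation.

\begin{observation} \label{obs:tie}
A node of degree $d$ with exactly $t-1$ neighbors in $B$ has exactly $s-1$
neighbors in $A$, and so it is unsatisfied on either side. With any other
number of neighbors in $B$, there is a side on which it is satisfied.
\end{observation}

We first dispose of the case in which one of the demands equals $2$.

\begin{claim} \label{clm:two}
If $\min\{s,t\}=2$, then for every $g$ there is a $d$-regular bipartite graph of
girth at least $g$ with no $(s,t)$-partition.
\end{claim}
\begin{proof}
Suppose that $t=2$, so that $d=s$. Erd\H{o}s and Sachs \cite{erdos-sachs} proved
that $d$-regular graphs of girth at least $g$ exist for all $d \geq 2$ and all
$g$. Take a component of the bipartite double cover of such a graph. It is
connected and $d$-regular, and it still has girth at least $g$. A satisfied node
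of $A$ has all of its neighbors in $A$, so by connectivity $B$ would be empty.
\end{proof}

For the remainder of the paper we assume that $s,t \geq 3$. In particular, both
demands are at most $d-1$.

\section{Larger Demands: A Random Network of Stars}

\subsection{The Construction}

We begin by fixing some constants, all of which depend only on $d$. Let
$$C=e^{d+2}, \qquad \varepsilon=\big(2^{2d+1}C^d\big)^{-d}, \qquad
\sigma=(\varepsilon/2)^d.$$
For an integer $R \geq 2$, define
$$\Delta=R^d, \qquad \lambda=\big(14 \cdot 2^d \Delta\big)^{-6}, \qquad
\rho=\frac{\lambda}{d\Delta}, \qquad \ell=\ln\frac{4e}{\rho^2}.$$
Since $\ell=O(\log R)$ for fixed $d$, we can choose $R$ so that
\begin{equation} \label{eq:R}
R \geq 4d/\sigma \qquad \text{and} \qquad R \geq \ell/\varepsilon.
\end{equation}
Lastly, let
$$\beta=\min\Big\{\frac{\sigma}{8},\ \frac{\rho}{2+4d(d+1+\ell)}\Big\}.$$

Let $M$ be a large multiple of $\Delta$. We define a random bipartite graph $H$.
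One side consists of $M$ {\em centers}. The other side is a set $X$ of
{\em anchors}, divided into {\em layers} $X_1,\dots,X_d$ with $|X_i|=M/R^i$.
Each anchor in $X_i$ holds $R^i$ tokens, so that each layer holds $M$ tokens.
Independently for each $i$, we choose a uniformly random bijection between the
centers and the tokens of $X_i$, and we join each center to the owner of its
token. This owner is the center's {\em $i$-th neighbor}.

Every center has degree $d$, and every anchor has degree between $R$ and
$\Delta$. By (\ref{eq:R}), the number of anchors satisfies
\begin{equation} \label{eq:X}
|X| \leq dM/R \leq \sigma M/4.
\end{equation}

Next we describe the sets of anchors that could belong to one side of a nearly
satisfactory partition. For $B \subseteq X$, write
$$k_i=|B \cap X_i|, \qquad p_i=k_i/|X_i|, \qquad k=\max_i k_i.$$
We call $p_i$ the {\em density} of $B$ in layer $i$.

\begin{definition} \label{def:viable}
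Let $r \in \{s,t\}$ and $B \subseteq X$. A center is {\em tied} if it has
exactly $r-1$ neighbors in $B$, and {\em heavy} if it has at least $r$. The set
$B$ is {\em $r$-viable} if:
\begin{enumerate}
\item[(i)] at most $r-1$ of the densities $p_i$ exceed $1/2$;
\item[(ii)] $k \geq \rho M$;
\item[(iii)] at most $\beta M$ centers are tied;
\item[(iv)] for every $i$, at least $rk_i-(r+1)\beta M$ heavy centers have their
$i$-th neighbor in $B$.
\end{enumerate}
\end{definition}

Everything we need about $H$ is contained in the following proposition, which
is proved in Sections \ref{sub:sparse} and \ref{sub:viable}.

\begin{proposition} \label{prop:random}
Let $g_M=\lfloor \ln M/(3\ln(2d\Delta)) \rfloor$. With probability tending to
$1$ as $M \to \infty$, the graph $H$ has the following properties.
\begin{enumerate}
\item[(a)] Every subgraph with $f$ edges, where $1 \leq f \leq \lambda M$, has
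more than $5f/6$ nodes.
\item[(b)] There are at most $\sqrt M$ cycles of length less than $g_M$.
\item[(c)] No set of anchors is $s$-viable or $t$-viable.
\end{enumerate}
\end{proposition}

Fix a large $M$ and an outcome $H$ with these properties. We remove its short
cycles in two steps. First, delete one center from each cycle of length less
than $g_M$. Then, as long as some anchor has degree less than $d$, delete it
together with its remaining neighbors. Call the resulting graph $\Gamma$. It has
girth at least $g_M$, every surviving center keeps all $d$ of its neighbors, and
every surviving anchor has degree at least $d$.

\begin{claim} \label{clm:prune}
At most $(d+1)\lceil \sqrt M \rceil$ nodes are deleted.
\end{claim}
\begin{proof}
Let $K=\lceil \sqrt M \rceil$. The first step deletes at most $K$ centers, and
each deleted anchor takes at most $d-1$ further centers with it. It is therefore
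enough to show that fewer than $K$ anchors are deleted.

Suppose not, and stop just after the $K$-th anchor and its neighbors have been
deleted. At this point at most $(d+1)K$ nodes are gone, and they include all the
neighbors in $H$ of these $K$ anchors. The deleted nodes thus span $f$ edges of
$H$, where $RK \leq f \leq \Delta K$. Since $R \geq 4d$, we have
$(d+1)K \leq 5f/6$, and for large $M$ we have $f \leq \lambda M$. This
contradicts property (a).
\end{proof}

We can now show that $\Gamma$ is far from having an $(s,t)$-partition.

\begin{theorem} \label{thm:robust}
For all $s,t \geq 3$ there are constants $\Delta,c,\eta>0$ and arbitrarily large
bipartite graphs $\Gamma$ with the following properties, where $n$ is the number
of nodes.
\begin{enumerate}
\item The minimum degree is $s+t-2$, the maximum degree is at most $\Delta$, and
the girth is at least $c\ln n$.
\item If both sides of a partition $(A,B)$ induce subgraphs of average degree at
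least $12/5$, then at least $\eta n$ nodes are unsatisfied.
\end{enumerate}
\end{theorem}
\begin{proof}
Take the graph $\Gamma$ constructed above. By (\ref{eq:X}) and Claim
\ref{clm:prune} we have $M/2 \leq n \leq 2M$, so the first statement holds for a
suitable $c$.

For the second, let $\eta=\beta/4$, and suppose that a partition as in the
statement has fewer than $\eta n \leq \beta M/2$ unsatisfied nodes. Extend it to
$H$ by placing the deleted nodes arbitrarily. Call a node {\em exceptional} if
it was deleted or is unsatisfied in $\Gamma$. For large $M$, there are at most
$\beta M$ exceptional nodes.

If $t$ or more layers have more than half of their anchors in $B$, then at most
$d-t<s$ layers have more than half of their anchors in $A$. After exchanging the
roles of $(A,s)$ and $(B,t)$ if necessary, we may therefore assume that
$B \cap X$ satisfies condition (i) of Definition \ref{def:viable} with $r=t$. We
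show that it satisfies the other three conditions as well, contradicting
property (c).

Let $f$ be the number of edges of $\Gamma$ inside $B$. By the assumption on the
average degree, $f \geq 1$ and this subgraph has at most $5f/6$ nodes. Property
(a) then gives $f>\lambda M$. Each of these edges contains an anchor of $B$, so
$f \leq \Delta d k$. Hence $k \geq \rho M$, which is condition (ii).

A surviving center has the same neighbors in $\Gamma$ as in $H$. By Observation
\ref{obs:tie}, every tied center is therefore exceptional, and condition (iii)
follows.

Finally, fix a layer $i$. At least $k_i-\beta M$ anchors of $B \cap X_i$ are not
exceptional, and each of them is adjacent to at least $t$ centers in $B$. A
center has only one neighbor in $X_i$, so this accounts for at least
$t(k_i-\beta M)$ distinct centers in $B$. All but $\beta M$ of them are
satisfied, and a satisfied center in $B$ is heavy. This is condition (iv).
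\end{proof}

In an $(s,t)$-partition with $s,t \geq 3$, both sides have average degree at
least $3$ and no node is unsatisfied. The graphs of Theorem \ref{thm:robust}
therefore have no such partition. Combining this with Claim \ref{clm:two} and
Theorem \ref{thm:diwan}, we arrive at our main result.

\begin{theorem} \label{thm:main}
For all $s,t \geq 2$ and $g \geq 5$, we have $h(s,t,g)=s+t-1$. The lower bound is
attained by bipartite graphs whose maximum degree is bounded by a function of
$s$ and $t$.
\end{theorem}

\subsection{Small Subgraphs and Short Cycles} \label{sub:sparse}

Parts (a) and (b) of Proposition \ref{prop:random} are standard first-moment
estimates. We include them because our choice of $R$ relies on $\lambda$ being
only polynomially small in $\Delta$. A {\em slot} is a pair $(y,i)$ consisting
of a center and a layer. It corresponds to the edge from $y$ to its $i$-th
neighbor.

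\begin{claim} \label{clm:sparse}
Property (a) holds with probability tending to $1$.
\end{claim}
\begin{proof}
A violating subgraph with $f$ edges gives a set $U$ of at most $5f/6$ nodes,
together with $f$ slots at centers of $U$ that all lead to anchors of $U$. We may
assume that $f \geq 2$. Since $H$ has at most $2M$ nodes, the number of choices
for $U$ is at most
$$\Big(\frac{2eM}{5f/6}\Big)^{5f/6} \leq \Big(\frac{7M}{f}\Big)^{5f/6}.$$
Given $U$, there are at most $2^{df}$ choices for the slots. The anchors of $U$
own at most $f\Delta$ tokens in each layer, so the chosen slots all lead into $U$
with probability at most $(f\Delta/M)^f$. The probability of a violation is
therefore at most
$$\sum_{2 \leq f \leq \lambda M}
\Big(7 \cdot 2^d \Delta\,(f/M)^{1/6}\Big)^f.$$
By the choice of $\lambda$, the term for $f$ is at most $2^{-f}$. It also tends
to $0$ for each fixed $f$, and so the sum tends to $0$.
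\end{proof}

\begin{claim} \label{clm:cycles}
Property (b) holds with probability tending to $1$.
\end{claim}
\begin{proof}
A cycle of length $2j<g_M$ is described by a cyclic sequence of $j$ centers,
together with the layer in which each consecutive pair has its common neighbor.
There are at most $(dM)^j$ descriptions, and each one that can describe a cycle
involves $j$ disjoint pairs of slots. Reveal the tokens of these slots one pair
at a time. Whatever has been revealed so far, the second slot of a pair leads to
the same anchor as the first with probability at most
$\Delta/(M-2j) \leq 2\Delta/M$.

The expected number of cycles of length less than $g_M$ is thus at most
$$\sum_{j<g_M/2}(2d\Delta)^j \leq (2d\Delta)^{g_M} \leq M^{1/3},$$
and the claim follows from Markov's inequality.
\end{proof}

\subsection{Ruling Out Viable Sets} \label{sub:viable}

It remains to prove part (c). Conditions (iii) and (iv) pull in opposite
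directions: a set needs many heavy centers, but whenever heavy centers are
likely, tied centers are more likely still. We capture both conditions in a
single random variable that rewards heavy centers and penalizes tied ones.

\begin{claim} \label{clm:viable}
Property (c) holds with probability tending to $1$.
\end{claim}
\begin{proof}
Fix $r \in \{s,t\}$. Conditions (i) and (ii) depend only on the vector
$(k_1,\dots,k_d)$, and there are at most $(M+1)^d$ such vectors. Fix one that
satisfies both conditions. It is enough to show that the expected number of
$r$-viable sets with these sizes is at most $(M+1)^d e^{-\gamma M}$, where
$\gamma=\min\{\sigma/8,\rho/2\}$.

Let $B$ be a set with these sizes. The {\em pattern} of a center is the set of
indices $i$ for which its $i$-th neighbor lies in $B$. Conditions (iii) and (iv)
depend only on the patterns. In $H$, the centers whose pattern contains $i$ form
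a uniformly random set of size $p_iM$, independently for different $i$.

We compare this with the {\em independent model}, in which each center includes
each index $i$ in its pattern independently with probability $p_i$. The patterns
in $H$ are distributed as in the independent model, conditioned on $d$
independent binomial variables being equal to their means. Each mean $p_iM$ is
an integer, and hence is a most likely value, with probability at least
$1/(M+1)$. The probability of any event in $H$ is therefore at most $(M+1)^d$
times its probability in the independent model, and we work in that model from
now on.

A given center has pattern $J$ with probability
$$P(J)=\prod_{i \in J}p_i \prod_{i \notin J}(1-p_i).$$
Let $T$ consist of $r-1$ indices with the largest densities, and let
$\pi=\prod_{i \in T}p_i$. A center with pattern $T$ is tied. By condition (i),
all densities outside $T$ are at most $1/2$, so
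\begin{equation} \label{eq:T}
P(T) \geq 2^{-d}\pi.
\end{equation}
We distinguish two cases according to the $r$-th largest density.

\medskip\noindent
{\em Case 1: the $r$-th largest density exceeds $\varepsilon$.}
Here ties alone suffice. By (\ref{eq:T}) we have $P(T) \geq \sigma$. If $N$ is
the number of tied centers, then $\mathbb E[2^{-N}] \leq (1-\sigma/2)^M$. By
Markov's inequality, condition (iii) holds with probability at most
$2^{\beta M}e^{-\sigma M/2}$. There are at most $2^{|X|}$ choices for $B$. By
(\ref{eq:X}) and $\beta \leq \sigma/8$, the product of these two quantities is
at most $e^{-\sigma M/8}$, as required.

\medskip\noindent
{\em Case 2: the $r$-th largest density is at most $\varepsilon$.}
Call a layer $i$ {\em significant} if $k_i>0$ and $k_i\ln(e/p_i) \geq k$, and
let $S$ be the set of significant layers. A layer with $k_i=k$ is significant,
so $\sum_{i \in S}k_i \geq k$. Using
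$\binom{|X_i|}{k_i} \leq (e/p_i)^{k_i}$ for $k_i>0$, the number of choices for
$B$ is at most
\begin{equation} \label{eq:count}
e^{dk}\prod_{i \in S}(e/p_i)^{k_i}.
\end{equation}

We need two facts about the significant layers. Let $i \in S$ and $x=k_i/M$.
Since $p_i \geq x$ and $k \geq \rho M$, we have
$$\rho \leq x\ln(e/p_i) \leq x\ln(e/x) \leq 2\sqrt x.$$
Hence $p_i \geq x \geq \rho^2/4$, which gives the first fact:
\begin{equation} \label{eq:log}
\ln(e/p_i) \leq \ell \qquad \text{for all } i \in S.
\end{equation}
It follows that $k/\ell \leq k_i \leq k$ for all $i \in S$. As $p_i=k_iR^i/M$,
inequality (\ref{eq:R}) gives the second fact:
\begin{equation} \label{eq:spread}
p_i/p_j \leq \ell/R \leq \varepsilon
\qquad \text{for all } i<j \text{ in } S.
\end{equation}
In other words, the significant layers contain comparable numbers of anchors of
$B$, and so they have very different densities.

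Define $z_i=(C/p_i)^{1/r}$ for $i \in S$ and $z_i=1$ for $i \notin S$. Note that
$z_i \geq 1$ for all $i$. The following lemma is proved below.

\begin{lemma} \label{lem:weights}
In Case 2,
$\displaystyle \sum_{|J| \geq r}P(J)\prod_{i \in J}z_i \leq P(T)/2$.
\end{lemma}

Give a heavy center with pattern $J$ the weight $\prod_{i \in J}z_i$, give a
tied center the weight $1/2$, and give every other center the weight $1$. By
Lemma \ref{lem:weights}, the expected weight of a center is at most
$$1+\sum_{|J| \geq r}P(J)\prod_{i \in J}z_i-P(T)/2 \leq 1.$$
The centers are independent, so the product $W$ of all the weights has
$\mathbb E[W] \leq 1$.

If conditions (iii) and (iv) hold, then
$$W \geq 2^{-\beta M}\prod_{i \in S}z_i^{\,rk_i-(r+1)\beta M}.$$
For $i \in S$ we have $z_i^r=C/p_i$. By (\ref{eq:log}) we also have
$z_i^{r+1} \leq (C/p_i)^2 \leq e^{2(d+1+\ell)}$. The choice of $\beta$ now gives
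$$W \geq e^{-\beta M(1+2d(d+1+\ell))}\prod_{i \in S}(C/p_i)^{k_i}
\geq e^{-\rho M/2}\prod_{i \in S}(C/p_i)^{k_i}.$$
By Markov's inequality, $B$ is viable with probability at most the reciprocal of
the last expression. Multiplying by (\ref{eq:count}), we obtain
$$e^{\rho M/2}\,e^{dk}\prod_{i \in S}(e/C)^{k_i}
\leq e^{\rho M/2}\,e^{dk}\,e^{-(d+1)k}
\leq e^{-\rho M/2},$$
as required.
\end{proof}

\noindent {\bf Proof of Lemma \ref{lem:weights}:}
Let $u_i=p_i$ for $i \in S$ and $u_i=1$ for $i \notin S$. Then
$p_i \leq u_i \leq 1$ and $z_i \leq Cu_i^{-1/r}$ for all $i$. Fix a pattern $J$
with $|J| \geq r$, and let $J'$ be any subset of $J$ of size $r$. Each factor
$p_iu_i^{-1/r}$ is at most $1$, so
$$P(J)\prod_{i \in J}z_i \leq C^d\prod_{i \in J}p_iu_i^{-1/r}
\leq C^d\prod_{i \in J'}p_iu_i^{-1/r}.$$
Let $m=\min_{i \in J'}p_i$. By the assumption of Case 2 we have
$m \leq \varepsilon$, and by the choice of $T$ we have
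$\prod_{i \in J'}p_i \leq \pi m$. Since $|J'|=r$, this gives
$$P(J)\prod_{i \in J}z_i \leq C^d\pi\prod_{i \in J'}(m/u_i)^{1/r}.$$

Every ratio $m/u_i$ in this product is at most $1$, and we claim that one of
them is at most $\varepsilon$. If some $i \in J'$ is not significant, then
$m/u_i=m \leq \varepsilon$. Otherwise $J'$ contains two significant layers
$i<j$, and (\ref{eq:spread}) gives $m/u_j \leq p_i/p_j \leq \varepsilon$. This
is the step that uses the unequal sizes of the layers.

Each of the at most $2^d$ terms of the sum is thus at most
$C^d\pi\varepsilon^{1/r} \leq C^d\pi\varepsilon^{1/d}=2^{-2d-1}\pi$. The sum is
at most $2^{-d-1}\pi$, which is at most $P(T)/2$ by (\ref{eq:T}).
\qed

Claims \ref{clm:sparse}, \ref{clm:cycles} and \ref{clm:viable} together complete
the proof of Proposition \ref{prop:random}.

\section{Coexistence in Network Coordination Games}

We now return to the game-theoretic setting. In the coordination game with
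threshold $q \in (0,1)$ \cite{morris}, each node is a player who chooses between
strategies $A$ and $B$. Strategy $A$ is a best response if at least a $q$
fraction of her neighbors play $A$, and strategy $B$ is a best response if at
least a $1-q$ fraction play $B$. She is {\em indifferent} if both conditions
hold. The case $q=1/2$ is the two-strategy game of \cite{cko} with no weight on
intrinsic preferences.

The two consensus states are always equilibria. On graphs of large girth and
large minimum degree there are others as well. Ma and Yang \cite{ma-yang} prove
that a graph with no cycle of length four has a partition meeting any
node-dependent demands $a(v),b(v) \geq 2$ for which
$\deg(v) \geq a(v)+b(v)-1$ at every node. Taking
$a(v)=\lceil q\deg(v) \rceil$ and $b(v)=\lceil (1-q)\deg(v) \rceil$ gives an
equilibrium in which both strategies are used. Theorem \ref{thm:robust} shows
that all such equilibria may depend on how a large number of players break
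ties.

\begin{corollary}
For every rational $q \in (0,1)$ and every $D$, there is a constant $\eta>0$ and
an infinite family of graphs with minimum degree at least $D$, bounded maximum
degree and logarithmic girth, on which every equilibrium other than consensus
leaves at least an $\eta$ fraction of the players indifferent.
\end{corollary}
\begin{proof}
Choose $d \geq D$ so that $qd$ and $(1-q)d$ are integers that are at least $3$.
Apply Theorem \ref{thm:robust} with $s=qd+1$ and $t=(1-q)d+1$. In an equilibrium
that uses both strategies, every player has at least three neighbors who share
her strategy. Hence at least $\eta n$ nodes are unsatisfied.

An unsatisfied player $v$ who plays $A$ has at most $s-1=qd \leq q\deg(v)$
neighbors playing $A$. Since $A$ is a best response for her, equality holds and
she is indifferent. The same argument applies to a player who plays $B$.
\end{proof}

\section{The Complexity of Finding a Partition}

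We close by showing that the step from minimum degree $s+t-1$ to $s+t-2$ also
changes the computational problem. A copy of $\Gamma$ cannot be split, so it can
serve as a single Boolean variable. This use of an unsplittable graph of large
girth as a gadget is similar to the approach of Feghali, Lucke, Paulusma, and
Ries \cite{flpr} to matching cuts.

Fix $s,t \geq 3$ and $g$. Choose $\Gamma$ from Theorem \ref{thm:robust} large
enough that its girth is at least $g$, that $\eta n>2d+1$, and that it has
$2d+1$ anchors at pairwise distance at least $g$. This is possible because the
degrees are bounded. We call these anchors the {\em ports} of $\Gamma$.

\begin{claim} \label{clm:gadget}
Suppose that $\Gamma$ is an induced subgraph of a graph $G$, and that only the
ports have neighbors outside $\Gamma$, at most one each. Then every
$(s,t)$-partition of $G$ places all of $\Gamma$ on one side.
\end{claim}
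\begin{proof}
Otherwise the partition restricts to a partition of $\Gamma$ in which only ports
can be unsatisfied. Within $\Gamma$, every center has at least three neighbors
on its own side and every anchor has at least two. A side that spans $f$ edges
of $\Gamma$ therefore has at most $f/3+f/2=5f/6$ nodes, and so its average
degree is at least $12/5$. Fewer than $\eta n$ nodes are unsatisfied, which
contradicts Theorem \ref{thm:robust}.
\end{proof}

We reduce from the following problem, which we call {\em tie avoidance}. The
input is a set of elements and a list of $d$-tuples of elements, in which
entries may repeat. The goal is to divide the elements into non-empty sets $A$
and $B$ so that no tuple is {\em tied}, meaning that exactly $t-1$ of its entries
lie in $B$. The hardness of this problem is an instance of the dichotomy of
Creignou and H\'ebrard \cite{creignou-hebrard}. We give a direct proof that also
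bounds the number of occurrences of each element.

\begin{lemma} \label{lem:ties}
Tie avoidance is NP-hard, even if each element occurs at most $2d+1$ times,
counted with multiplicity.
\end{lemma}
\begin{proof}
We write $x^r$ for $r$ copies of the element $x$. The tuple
$E(x,y)=(x^{s-1},y^{t-1})$ is never tied when $x$ and $y$ are on the same side.
It is tied when $x \in A$ and $y \in B$. When $x \in B$ and $y \in A$, it is tied
if and only if $s=t$.

We reduce from 3-SAT. Create two special elements $a$ and $b$. For every other
element $x$ introduced below, include the tuples
$$(x^{t-1},b,a^{s-2}) \qquad \text{and} \qquad (x^{s-1},a,b^{t-2}).$$
If $a,b \in A$, the first tuple forces $x \in A$. If $a,b \in B$, the second
forces $x \in B$. Since both sides must be non-empty, every solution separates
$a$ from $b$. If $s \neq t$, we also include $E(b,a)$, which then forces
$a \in A$ and $b \in B$. If $s=t$, exchanging the two sides preserves solutions,
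so we may assume the same. When $a \in A$ and $b \in B$, the two displayed tuples
have $1$ or $t$, and $t-2$ or $s+t-3$, entries in $B$ respectively. As
$s,t \geq 3$, neither is tied.

Now interpret $B$ as true and $A$ as false, and define
$$N_1(x,y,z)=(x,y,z,a^{s-3},b^{t-2}), \qquad
N_2(x,y,z)=(x,y,z,a^{s-2},b^{t-3}).$$
The tuple $N_j(x,y,z)$ is tied if and only if exactly $j$ of its three arguments
are true. For each variable $v$ of the formula, create elements $v$ and $\bar v$
and include $N_1(v,\bar v,b)$ and $N_2(v,\bar v,a)$. These say precisely that $v$
and $\bar v$ take opposite values. For each clause $u_1 \vee u_2 \vee u_3$,
create elements $y$ and $z$ and include
$$N_1(\bar u_1,y,z), \qquad N_1(y,u_2,u_2), \qquad N_1(z,u_3,u_3).$$
If all three literals are false, the last two tuples force $y$ and $z$ to be
false, and then the first is tied. If $u_1$ is true, we avoid ties by making $y$
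and $z$ false. If $u_1$ is false but the clause is true, we avoid ties by setting
$y=u_2$ and $z=u_3$. The instance thus has a solution if and only if the formula
is satisfiable.

To bound the occurrences, replace each element by a sequence of copies, one for
each of its occurrences, and include $E(x,x')$ and $E(x',x)$ for all consecutive
copies $x,x'$. These two tuples say precisely that $x$ and $x'$ are on the same
side, and $x$ occurs in them $d$ times in total. Each copy now occurs at most
$2d+1$ times.
\end{proof}

\begin{theorem}
For all $s,t \geq 3$ and every $g$, it is NP-complete to decide whether a
bipartite graph of girth at least $g$ and minimum degree $s+t-2$ has an
$(s,t)$-partition. This holds even if the maximum degree is bounded by a function
of $s$ and $t$.
\end{theorem}
\begin{proof}
Membership in NP is clear. Given an instance from Lemma \ref{lem:ties}, build a
graph $G$ from one copy of the fixed graph $\Gamma$ for each element and one new
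node for each tuple. For each entry of a tuple, join the tuple's node to a
previously unused port in the corresponding copy of $\Gamma$.

The graph $G$ is bipartite, with minimum degree $d$ and maximum degree at most
$\Delta+1$. A cycle that is not contained in one copy of $\Gamma$ must pass
through some copy between two distinct ports. Hence the girth is at least $g$.

Given a solution to the instance, place each copy of $\Gamma$ on the side of its
element. Its nodes are satisfied, since $d \geq \max\{s,t\}$. No tuple is tied,
so by Observation \ref{obs:tie} each new node can be placed on a side where it is
satisfied. This is an $(s,t)$-partition of $G$.

Conversely, consider an $(s,t)$-partition of $G$. By Claim \ref{clm:gadget}, each
copy of $\Gamma$ lies on one side, and we assign its element to that side. The
new nodes are pairwise non-adjacent, so neither side consists of new nodes alone,
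and both sides receive an element. Every new node is satisfied, so by Observation
\ref{obs:tie} no tuple is tied.
\end{proof}

\end{document}
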